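\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Regular and exchange V-rings]{Injective simple modules over Leavitt algebras with twisted coefficients:\\ regular and exchange V-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any field. A ring is called a left \emph{V-ring} if all of its simple left modules are injective. Goodearl asked whether a von Neumann regular ring which is a V-ring on both sides must have artinian primitive factors. Davvaz, Nazemian and Srivastava asked whether an exchange V-ring must be regular. We answer both questions in the negative. We construct a purely infinite simple, non-regular, $\mathbb Z$-graded $K$-algebra $L$, whose degree zero component $R$ is simple, unit-regular and not artinian, such that $L$ and $R$ are left and right V-rings. The algebra $L$ is a Leavitt algebra with coefficients in a noncentral field. Our method is to let a Cuntz-Krieger family act on a space of formal series, and then to absorb these series into the coefficient field. Both algebras have dimension $|K|^{\aleph_0}$, which is the least possible.
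\end{abstract}

\maketitle

\section{Introduction}

The study of rings whose simple modules are injective began with Kaplansky's observation that, among commutative rings, they are exactly the von Neumann regular ones. Such rings are now called (left or right) \emph{V-rings}, after Villamayor; see \cite{MV}. For noncommutative rings neither property implies the other, and their relationship has been investigated for more than fifty years, starting from the work surveyed in \cite{Fi}. In this article we settle two questions about that relationship.

We first recall what is known. A regular ring with artinian primitive factors is a V-ring on both sides \cite[Proposition 6.18]{Go}. A regular ring can be a V-ring on one side and still have a non-artinian primitive factor \cite[Example 6.19]{Go}, but in that example the V-property fails on the other side. This leads to a question from Goodearl's 1979 monograph \cite[Open Problem 52]{Go}.

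\smallskip
\noindent\textbf{Question 1.} \emph{If a regular ring is both a left and a right V-ring, must its primitive factor rings be artinian?}
\smallskip

The answer is affirmative under various extra hypotheses. Farkas and Snider \cite{FS} treated group algebras of countable groups. Tyukavkin \cite{Ty} treated self-injective rings, and rings of small dimension over their centers. Baccella \cite{Ba95} treated semiartinian rings.

In the opposite direction, Cozzens \cite{Co} constructed V-rings which are simple noetherian domains and are not regular. Domains have no nontrivial idempotents, and one may ask whether a good supply of idempotents restores regularity. Baccella \cite{Ba88} proved that a V-ring with artinian primitive factors is regular. Davvaz, Nazemian and Srivastava proved that an exchange ring is regular if its simple right modules are $\Sigma$-injective \cite[Theorem 3.4]{DNS}. They then posed the following question, noting that they expected a negative answer but knew of no example.

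\smallskip
\noindent\textbf{Question 2.} \emph{Must an exchange ring which is a right V-ring be regular?}
\smallskip

We show that both answers are negative, even for simple algebras with involution over an arbitrary field $K$. The counterexample to Question 2 is a purely infinite simple $\mathbb Z$-graded algebra (Theorem \ref{thm:L}). The counterexample to Question 1 is its degree zero component (Theorem \ref{thm:R}). No set-theoretic hypothesis beyond ZFC is used.

Our construction has a parallel in the work of Abrams, Mantese and Tonolo \cite{AMT1,AMT2}, who describe the injective envelopes of certain simple modules over a Leavitt path algebra $L_K(E)$ as modules of formal series in paths. A Cuntz-Krieger family acts on these series, and a homomorphism $\varphi$ defined on an ideal $\bigoplus_\mu L_K(E)\mu^*$ is extended by multiplying with the single series $\sum_\mu \mu\varphi(\mu^*)$. The series are thus the elements that the simple module lacks in order to be injective. We supply such elements without losing simplicity. Our simple module is a field $D$, which also sits inside the algebra as a noncentral ring of coefficients. The Cuntz-Krieger family acts on a space of formal series over $D$, and this action extends to the field generated by the series. That field becomes the new ring of coefficients. New left ideals appear when the coefficients grow, but all of them are countably generated, so $\omega_1$ repetitions suffice.

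Several other ingredients have a history. The idea of obtaining a V-ring from a field in which enough linear equations are solvable is due to Cozzens \cite{Co}; it was developed in \cite{Os,CJ}, always for noetherian domains. Our module of formal series is an instance of the classical coinduced module. Our algebras are corner skew Laurent polynomial rings in the sense of \cite{AGGP}. When the twist is a Frobenius map, their modules are the $F$-modules of Lyubeznik \cite{Ly} over a field; related module structures on separably closed fields are studied in \cite{DDP}.

Section \ref{sec:general} contains general facts on V-rings and formal series, including a lower bound for the dimension of any counterexample. In Section \ref{sec:leavitt} we introduce Leavitt algebras with twisted coefficients. In Section \ref{sec:main} we construct the coefficient field and prove the main results. The computations with the Cuntz-Krieger family are placed in an Appendix.

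One natural problem is left open by our examples, of which one is regular and the other directly infinite. We do not know whether a ring which is a V-ring on both sides can have these two properties at once.

\section{Some general results about V-rings\\ and formal series}\label{sec:general}

Rings have an identity, and modules are left modules unless we say otherwise. The action of a ring element $r$ on a module element $x$ is always written $r\cdot x$. \emph{Regular} means von Neumann regular. Throughout, $K$ is a field and
\[\kappa:=|K|^{\aleph_0}.\]
Note that $\kappa\geq\aleph_1$ and $\kappa^{\aleph_0}=\kappa$.

A ring $A$ is an \emph{exchange ring} if for each $a\in A$ there is an idempotent $\varepsilon\in Aa$ with $1-\varepsilon\in A(1-a)$. Regular rings are exchange rings, and so are factor rings of exchange rings. A ring $A$ is \emph{purely infinite simple} if it is not a division ring and for each $0\neq a\in A$ there are $x,y\in A$ with $xay=1$ (see \cite[Theorem 1.6]{AGP}). By a theorem of Ara \cite{Ar}, every purely infinite simple ring is an exchange ring.

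\begin{lemma}\label{lem:criterion}
Let $S$ be a simple $A$-module with the following two properties.
\begin{enumerate}
\item[(V1)] For each left ideal $I$ of $A$ and each homomorphism $g:I\to S$ there is $x\in S$ with $g(r)=r\cdot x$ for all $r\in I$.
\item[(V2)] Each proper left ideal of $A$ annihilates a nonzero element of $S$.
\end{enumerate}
Then:
\begin{enumerate}
\item $S$ is injective, and every simple $A$-module is isomorphic to $S$.
\item Every element of $A$ which acts injectively on $S$ is left invertible.
\item If $A$ has an involution, then $A$ is a left and right V-ring, with exactly one simple module on each side up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Property (V1) is Baer's criterion. By (V2), a maximal left ideal $M$ is the annihilator of some $0\ne x\in S$, so $A/M\cong A\cdot x=S$.

(2) If $Aa\neq A$, then $a$ annihilates a nonzero element of $S$ by (V2).

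(3) An involution gives an isomorphism between the categories of left and right $A$-modules.
\end{proof}

We now introduce the formal series. Suppose that the ring $A$ contains a field $D$ as a subring, not necessarily central. Suppose also that $D$ is an $A$-module, in such a way that the subring $D$ acts by multiplication. This module is necessarily simple.

\begin{definition}\label{def:series}
Fix a basis $B$ of $A$ as a left $D$-vector space. We write $D[[B]]$ for the set of all \emph{formal series}
\[\mathfrak p=\sum_{\beta\in B}d_\beta\,\beta\qquad(d_\beta\in D),\]
with no restriction on the support. We identify $\mathfrak p$ with the left $D$-linear map $A\to D$ sending $\beta$ to $d_\beta$. Then $D[[B]]$ is an $A$-module under
\[(r\cdot\mathfrak p)(s):=\mathfrak p(sr)\qquad(r,s\in A).\]
For $x\in D$ we put $\widehat x:=\sum_{\beta\in B}(\beta\cdot x)\beta$, so that $\widehat x(s)=s\cdot x$ for all $s\in A$.
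\end{definition}

\begin{lemma}\label{lem:series}
With this notation, the following hold.
\begin{enumerate}
\item The map $x\mapsto\widehat x$ is an embedding of $A$-modules $D\to D[[B]]$.
\item For each left ideal $I$ of $A$ and each homomorphism $g:I\to D$ there is $\mathfrak p\in D[[B]]$ with $r\cdot\mathfrak p=\widehat{g(r)}$ for all $r\in I$.
\item Each proper left ideal $I$ of $A$ annihilates a nonzero element of $D[[B]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(r\cdot\widehat x)(s)=(sr)\cdot x=\widehat{r\cdot x}(s)$ and $\widehat x(1)=x$.

(2) The map $g$ is left $D$-linear, so it extends to a left $D$-linear map $\mathfrak p:A\to D$. For $r\in I$ and $s\in A$ we get $(r\cdot\mathfrak p)(s)=g(sr)=s\cdot g(r)$.

(3) Choose a nonzero left $D$-linear map $\mathfrak p:A\to D$ vanishing on $I$. Then $(r\cdot\mathfrak p)(s)=\mathfrak p(sr)=0$ for $r\in I$ and $s\in A$.
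\end{proof}

The last result of this section shows that counterexamples to our two questions have to be large. The counting argument is a familiar one; compare \cite{FS,Ty}.

\begin{proposition}\label{prop:small}
Let $A$ be a $K$-algebra which is an exchange ring and a left V-ring. If $\dim_KA<\kappa$, then all left primitive factors of $A$ are artinian, and $A$ is regular.
\end{proposition}

\begin{proof}
Suppose that $\overline A$ is a non-artinian factor of $A$ with a faithful simple module $S$. Then $S$ is injective over $\overline A$. Since $\overline A$ is an exchange ring with zero Jacobson radical, each of its nonzero left ideals contains a nonzero idempotent \cite[Proposition 1.9]{Ni}. So each primitive idempotent generates a minimal left ideal. As $\overline A$ is not artinian, $1$ is not a finite sum of orthogonal primitive idempotents. Hence $\overline A$ contains an infinite sequence $(\varepsilon_k)$ of nonzero orthogonal idempotents.

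Given $x_k\in\varepsilon_k\cdot S$ for each $k$, the assignment $\varepsilon_k\mapsto x_k$ defines a homomorphism $\bigoplus_k\overline A\varepsilon_k\to S$. By injectivity there is $x\in S$ with $\varepsilon_k\cdot x=x_k$ for all $k$. Thus $S$ maps $K$-linearly onto $\prod_k\varepsilon_k\cdot S$, and every factor of this product is nonzero. By the Erd\H{o}s-Kaplansky theorem,
\[\dim_KA\geq\dim_KS\geq\dim_KK^{\mathbb N}=\kappa,\]
a contradiction. Finally, a left V-ring whose left primitive factors are artinian is regular \cite{Ba88}.
\end{proof}

\section{Some general results about Leavitt algebras\\ with twisted coefficients}\label{sec:leavitt}

From now on we fix an integer $n\geq2$ and an indeterminate $t$. The indices $i,j$ range over $\{0,\dots,n-1\}$.

\begin{definition}
An \emph{$n$-field} is a field $D\supseteq K(t)$ together with a $K$-algebra endomorphism $\sigma$ of $D$ such that $\sigma(t)=t^n$ and $1,t,\dots,t^{n-1}$ is a basis of $D$ over $\sigma(D)$. We define additive maps $\tau_i:D\to D$ by the unique expansion
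\[x=\sum_it^i\sigma(\tau_i(x)),\]
and we put $\tau:=\tau_{n-1}$. An \emph{extension} of $D$ is an $n$-field $D'\supseteq D$ whose endomorphism extends $\sigma$.
\end{definition}

The field $K(t)$ is itself an $n$-field. The union of a chain of extensions is again an $n$-field. By uniqueness of the expansion, the maps $\tau_i$ of an extension of $D$ restrict to those of $D$.

\begin{definition}
For an $n$-field $D$, let $L(D)$ be the ring obtained by freely adjoining to $D$ two elements $e,f$, which are not required to commute with $D$, and imposing the relations
\begin{align}
fde&=\tau(d)\qquad(d\in D),\tag{L1}\\
\sum_i t^i\,ef\,t^{n-1-i}&=1.\tag{L2}
\end{align}
We put $e_i:=t^ie$ and $e_i^*:=ft^{n-1-i}$. In particular $e=e_0$ and $f=e_{n-1}^*$.
\end{definition}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:CK}
Let $D$ be an $n$-field.
\begin{enumerate}
\item $D$ is an $L(D)$-module under $d\cdot x=dx$, $e\cdot x=\sigma(x)$ and $f\cdot x=\tau(x)$. In particular, $D$ is a subring of $L(D)$.
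\item $e_i^*de_j=\tau_i(dt^j)\in D$ for all $d\in D$. Moreover,
\[e_i^*e_j=\delta_{ij}\qquad\text{and}\qquad\sum_ie_ie_i^*=1.\]
\item $L(D)$ is $\mathbb Z$-graded, with $D$ in degree $0$, $e$ in degree $1$ and $f$ in degree $-1$. It has an involution which fixes $D$ pointwise and interchanges $e$ and $f$.
\item $ed=\sigma(d)e$ and $df=f\sigma(d)$ for all $d\in D$. In particular, $L(D)$ is a $K$-algebra.
\end{enumerate}
\end{lemma}

By (2), the elements $e_i,e_i^*$ form a Cuntz-Krieger family for the graph with one vertex and $n$ loops (see \cite{AAM}). Accordingly, a \emph{path} of length $|\mu|=m\geq 0$ is a product $\mu=e_{i_1}\cdots e_{i_m}$, and we put $\mu^*:=e_{i_m}^*\cdots e_{i_1}^*$. Induction on $m$ gives, for paths $\mu,\nu$ of length $m$,
\begin{equation}\label{eq:paths}
\mu^*D\nu\subseteq D,\qquad\mu^*\nu=\delta_{\mu\nu},\qquad\sum_{|\mu|=m}\mu\mu^*=1.
\end{equation}
We also have
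\begin{equation}\label{eq:Dem}
De^m=\sum_{|\mu|=m}\mu D.
\end{equation}
Indeed, $\mu D\subseteq De^m$ by Lemma \ref{lem:CK}(4), and $de^m=\sum_\mu\mu(\mu^*de^m)$ by \eqref{eq:paths}. We write
\[P:=\bigoplus_{a\geq0}De^a.\]
This is a graded subring of $L(D)$ containing all paths.

\begin{proposition}\label{prop:normal}
Let $D$ be an $n$-field.
\begin{enumerate}
\item For each $r\in L(D)$ there is $m$ such that $r\nu\in P$ for all paths $\nu$ of length $m$.
\item As a left $D$-vector space, $L(D)$ is spanned by the countably many monomials $e^a\nu^*$, where $a\ge0$ and $\nu$ is a path.
\item The $L(D)$-module $D$ is faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $m$ works for $r$, then so does every larger integer. So the set of elements for which some $m$ works is an additive subgroup. It contains $D$ and $e$ (with $m=0$) and $f$ (with $m=1$). It remains to show that it is closed under products.

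Suppose that $m$ works for $r$ and $m'$ works for $r'$. By \eqref{eq:Dem}, $rDe^k\subseteq P$ for all $k\geq m$. If $|\nu'|=m'$ and $|\nu|=m$, then
\[r'\nu'\nu\in P\nu\subseteq\sum_{k\geq m}De^k,\]
and hence $rr'\nu'\nu\in P$. So $m'+m$ works for $rr'$.

(2) With $m$ as in (1), we have $r=\sum_{|\nu|=m}(r\nu)\nu^*$.

(3) The endomorphisms $\sigma^a$ are pairwise distinct, since $\sigma^a(t)=t^{n^a}$. By Dedekind's independence theorem, $\sum_ad_ae^a$ acts as zero on $D$ only if all $d_a=0$. If $r$ acts as zero, then so does each of the elements $r\nu\in P$ given by (1). These elements therefore vanish, and $r=\sum_\nu(r\nu)\nu^*=0$.
\end{proof}

\begin{remark}\label{rem:basechange}
Let $D'$ be an extension of $D$. The defining relations give a homomorphism $L(D)\to L(D')$, under which $D$ is an $L(D)$-submodule of $D'$. By Proposition \ref{prop:normal}(3) this homomorphism is injective. We regard it as an inclusion.
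\end{remark}

\begin{proposition}\label{prop:R}
The degree zero component $R(D)$ of $L(D)$ is a simple, unit-regular, non-artinian $K$-algebra with involution, and it contains $D$. It is left and right hereditary.
\end{proposition}

\begin{proof}
By \eqref{eq:paths}, the map $(d_{\mu\nu})\mapsto\sum\mu d_{\mu\nu}\nu^*$ is a unital ring isomorphism from $M_{n^m}(D)$ onto
\[R_m:=\sum_{|\mu|=|\nu|=m}\mu D\nu^*\subseteq R(D).\]
We have $R_0=D$. Also $R_m\subseteq R_{m+1}$, because $d=\sum_{i,j}e_i(e_i^*de_j)e_j^*$ for $d\in D$.

Let $r\in R(D)$, and take $m$ as in Proposition \ref{prop:normal}(1). For $|\nu|=m$, the element $r\nu\in P$ is homogeneous of degree $m$, so it lies in $De^m$. By \eqref{eq:Dem}, $r=\sum_\nu(r\nu)\nu^*\in R_m$.

Thus $R(D)$ is the union of the chain of simple artinian rings $R_m$, and so it is simple and unit-regular. It is not artinian, since for every $m$ it contains the $n^m$ nonzero orthogonal idempotents $\mu\mu^*$. The involution of $L(D)$ changes the sign of degrees, so it restricts to $R(D)$.

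By Proposition \ref{prop:normal}(2), every left ideal of $R(D)$ has countable dimension over $D$. Countably generated left ideals of a regular ring are projective \cite[Corollary 2.15]{Go}. So $R(D)$ is left hereditary, and by the involution it is also right hereditary.
\end{proof}

\begin{proposition}\label{prop:notregular}
The element $1-e$ is neither a left nor a right zero divisor in $L(D)$, and it is not left invertible. In particular, $L(D)$ is not regular.
\end{proposition}

\begin{proof}
If $z\neq0$, then the lowest homogeneous component of $z$ is also the lowest component of $(1-e)z$ and of $z(1-e)$. So these products are nonzero. Since $(1-e)\cdot1=0$ in the module $D$, the element $1-e$ is not left invertible. Finally, an equation $(1-e)y(1-e)=1-e$ would give $y(1-e)=1$.
\end{proof}

\begin{lemma}\label{lem:injectiveaction}
For each $0\neq r\in L(D)$ there is a path $\gamma$ such that $r\gamma$ acts injectively on $D$.
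\end{lemma}

\begin{proof}
Let $C$ be the fixed field of $\sigma$. The elements of $P$ act $C$-linearly on $D$. We first show, by induction on $k$, that
\[p=\sum_{a=0}^kd_ae^a\ \text{ with }\ d_k\neq0\quad\Longrightarrow\quad\dim_C\Ker p\leq k.\]
This is clear if $k=0$ or $\Ker p=0$. Otherwise choose $0\neq x\in\Ker p$. In the ring $P$ we have $px=\sum_ac_ae^a$ with $c_a=d_a\sigma^a(x)$, and $\sum_ac_a=p\cdot x=0$. Hence
\[px=\sum_ac_a(e^a-1)=q(e-1)\]
for some $q\in P$ whose highest term is $c_ke^{k-1}\neq0$. Since $\Ker(e-1)=C$, we get
\[\dim_C\Ker p=\dim_C\Ker(px)\leq1+\dim_C\Ker q\leq k.\]

Now, by Proposition \ref{prop:normal}(1) and \eqref{eq:paths}, there is a path $\nu$ with $0\neq p:=r\nu\in P$. Choose $m$ with $n^m>\dim_C\Ker p$. By \eqref{eq:paths}, $D$ is the direct sum of the $n^m$ $C$-subspaces $\mu\cdot D$ with $|\mu|=m$. So one of them meets $\Ker p$ trivially. The corresponding path $\mu$ acts injectively, because $\mu^*\mu=1$. Thus we may take $\gamma=\nu\mu$.
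\end{proof}

\section{The V-rings associated to a field\\ closed under formal series}\label{sec:main}

Our aim is to find an $n$-field $\Omega$ which satisfies (V1) and (V2) as a module over $L(\Omega)$. We reach it in two pieces. The First Piece turns the formal series over a given $n$-field into elements of a larger $n$-field. The Second Piece iterates this step and shows that the iteration closes up.

\subsection{The First Piece, in which formal series become elements of a field}

\begin{proposition}\label{prop:absorb}
Let $D$ be an $n$-field, and let $X$ be an $L(D)$-module containing $D$ as a submodule. Then $D$ has an extension $D'$, with $|D'|=|X|$, such that the inclusion $D\subseteq D'$ extends to an embedding of $L(D)$-modules $X\to D'$.
\end{proposition}

\begin{proof}
The module $X$ is a vector space over the subring $D$ of $L(D)$. Choose a basis $(x_u)_{u\in U}$ of $X$ with $x_{u_0}=1\in D$ for some $u_0\in U$, and put $y_u:=e\cdot x_u$. Then $y_{u_0}=1$, and by Lemma \ref{lem:CK}(4)
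\begin{equation}\label{eq:semilinear}
e\cdot\sum_uc_ux_u=\sum_u\sigma(c_u)y_u\qquad(c_u\in D).
\end{equation}

\emph{Step 1: $(y_u)_{u\in U}$ is a basis of $X$.} For each $x\in X$ we have
\begin{equation}\label{eq:expand}
x=\sum_it^i\,e\cdot(e_i^*\cdot x),
\end{equation}
so the $y_u$ span $X$ by \eqref{eq:semilinear}. Suppose that $\sum_uc_uy_u=0$. Writing $c_u=\sum_it^i\sigma(\tau_i(c_u))$ and using \eqref{eq:semilinear}, we obtain
\[\sum_ie_i\cdot\Big(\sum_u\tau_i(c_u)x_u\Big)=0.\]
Applying $e_j^*$ gives $\sum_u\tau_j(c_u)x_u=0$ for every $j$. So all $\tau_j(c_u)$ vanish, and hence all $c_u$ vanish.

\emph{Step 2: the field $D'$.} Regard the $x_u$ with $u\neq u_0$ as indeterminates over $D$. Let $D[x]$ be the polynomial ring that they generate, and let $D'$ be its field of fractions. We identify $X$ with the space of polynomials of degree at most one. Clearly $|D'|=|X|$.

By Step 1, $x_u\mapsto y_u$ defines a $D$-linear automorphism of $X$ which fixes $1$. It therefore extends to a $D$-algebra automorphism of $D[x]$. So the $y_u$ with $u\neq u_0$ are algebraically independent over $D$, and they generate $D[x]$; we write $D[x]=D[y]$.

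Let $\sigma'$ be the endomorphism of $D[x]$ which acts on coefficients by $\sigma$ and sends $x_u$ to $y_u$. It is injective, with image $\sigma(D)[y]$. Hence it extends to an endomorphism $\sigma'$ of $D'$, whose image is the field of fractions of $\sigma(D)[y]$. Now
\[D[y]=\bigoplus_it^i\sigma(D)[y].\]
Inverting the nonzero elements of $\sigma(D)[y]$ produces a subring of $D'$ with basis $1,t,\dots,t^{n-1}$ over $\sigma'(D')$. This subring is a finite-dimensional domain over a field, so it is a field, and it equals $D'$. Thus $(D',\sigma')$ is an extension of $D$. We denote its coordinate maps by $\tau_i'$.

\emph{Step 3: $X$ is a submodule of $D'$.} The inclusion $X\subseteq D'$ is $D$-linear. By \eqref{eq:semilinear}, $\sigma'(x)=e\cdot x$ for $x\in X$. Equation \eqref{eq:expand} then reads $x=\sum_it^i\sigma'(e_i^*\cdot x)$, so that $\tau_i'(x)=e_i^*\cdot x$. Taking $i=n-1$ shows that the two actions of $f$ on $X$ agree as well. Since $D$, $e$ and $f$ generate $L(D)$, the inclusion is $L(D)$-linear.
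\end{proof}

\begin{corollary}\label{cor:plus}
Every $n$-field $D$ has an extension $D^+$, with $|D^+|\leq|D|^{\aleph_0}$, which has the following properties.
\begin{enumerate}
\item For each left ideal $I$ of $L(D)$ and each homomorphism $g:I\to D$ there is $x\in D^+$ with $g(r)=r\cdot x$ for all $r\in I$.
\item Each proper left ideal of $L(D)$ annihilates a nonzero element of $D^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:normal}(2), $L(D)$ has a countable left $D$-basis $B$ consisting of monomials $e^a\nu^*$. The module of formal series $X=D[[B]]$ has cardinality at most $|D|^{\aleph_0}$. We identify $D$ with a submodule of $X$ by Lemma \ref{lem:series}(1). Let $D^+$ be the extension given by Proposition \ref{prop:absorb}. Since $X\subseteq D^+$, the two properties follow from Lemma \ref{lem:series}(2),(3).
\end{proof}

\subsection{The Second Piece, in which the coefficient field becomes an injective module}

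\begin{definition}
Define a chain of $n$-fields $D_\alpha$, for $\alpha\leq\omega_1$, by
\[D_0:=K(t),\qquad D_{\alpha+1}:=(D_\alpha)^+,\qquad D_\lambda:=\bigcup_{\alpha<\lambda}D_\alpha\quad(\lambda\text{ a limit ordinal}).\]
We put
\[\Omega:=D_{\omega_1},\qquad L:=L(\Omega),\qquad R:=R(\Omega).\]
\end{definition}

Since $\kappa^{\aleph_0}=\kappa\geq\aleph_1$, induction gives $|D_\alpha|\leq\kappa$ for all $\alpha\leq\omega_1$. By Proposition \ref{prop:normal}(2), it follows that $|L|\leq\kappa$. Each element of $L$ involves only finitely many coefficients, so with the identifications of Remark \ref{rem:basechange} we have $L=\bigcup_{\alpha<\omega_1}L(D_\alpha)$.

\begin{proposition}\label{prop:VL}
The simple $L$-module $\Omega$ satisfies \textup{(V1)} and \textup{(V2)}.
\end{proposition}

\begin{proof}
Let $I$ be a left ideal of $L$ and let $g:I\to\Omega$ be a homomorphism. The ideal $I$ is a left $\Omega$-subspace of $L$. By Proposition \ref{prop:normal}(2), it is spanned over $\Omega$ by countably many elements $r_1,r_2,\dots$. Since $\omega_1$ has uncountable cofinality, there is $\alpha<\omega_1$ such that
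\[r_k\in L(D_\alpha)\quad\text{and}\quad g(r_k)\in D_\alpha\qquad\text{for all }k.\]
Put $I_\alpha:=\sum_kL(D_\alpha)r_k\subseteq I$. As $D_\alpha$ is an $L(D_\alpha)$-submodule of $\Omega$, the map $g$ restricts to a homomorphism of $L(D_\alpha)$-modules $I_\alpha\to D_\alpha$. By Corollary \ref{cor:plus}(1), there is $x\in D_{\alpha+1}$ with $g(r_k)=r_k\cdot x$ for all $k$. Both $g$ and $r\mapsto r\cdot x$ are left $\Omega$-linear, so they agree on $I$. This proves (V1).

Now let $I$ be proper, and choose the $r_k$ and $\alpha$ as above for $g=0$. Then $1\notin I_\alpha$. By Corollary \ref{cor:plus}(2), some $0\neq x\in D_{\alpha+1}$ is annihilated by all the $r_k$, and hence by $I$. This proves (V2).
\end{proof}

\begin{proposition}\label{prop:VR}
The simple $R$-module $\Omega$ satisfies \textup{(V1)} and \textup{(V2)}.
\end{proposition}

\begin{proof}
The module is simple because $\Omega\subseteq R$. Let $I$ be a left ideal of $R$ and let $g:I\to\Omega$ be an $R$-homomorphism. Since $R$ is regular, $L$ is a flat right $R$-module. So multiplication $L\otimes_RI\to LI$ is an isomorphism, and $g$ extends to an $L$-homomorphism $LI\to\Omega$. Now (V1) for $R$ follows from (V1) for $L$.

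The left ideal $LI$ is graded, and its degree zero component is $I$. So if $I$ is proper in $R$, then $LI$ is proper in $L$. Hence (V2) for $R$ follows from (V2) for $L$.
\end{proof}

The two pieces together yield our main results. The first of them answers Question 1.

\begin{theorem}\label{thm:R}
Let $K$ be any field. The $K$-algebra $R$ is simple, unit-regular, hereditary and not artinian, and all of its simple left modules and simple right modules are injective. It has exactly one simple module on each side, up to isomorphism, and $\dim_KR=|K|^{\aleph_0}$.

In particular, a regular ring which is a left and right V-ring need not have artinian primitive factors.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:R}, $R$ is simple, unit-regular, hereditary and not artinian, and it has an involution. The statements on simple modules follow from Proposition \ref{prop:VR} and Lemma \ref{lem:criterion}(3). Being simple, $R$ is a primitive factor of itself. So $\dim_KR\geq\kappa$ by Proposition \ref{prop:small}. On the other hand, $|R|\leq|L|\leq\kappa$.
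\end{proof}

The second answers Question 2.

\begin{theorem}\label{thm:L}
Let $K$ be any field. The $K$-algebra $L$ is purely infinite simple and not regular, and all of its simple left modules and simple right modules are injective. It has exactly one simple module on each side, up to isomorphism, and $\dim_KL=|K|^{\aleph_0}$.

In particular, an exchange ring which is a left and right V-ring need not be regular.
\end{theorem}

\begin{proof}
The statements on simple modules follow from Proposition \ref{prop:VL}, Lemma \ref{lem:CK}(3) and Lemma \ref{lem:criterion}(3). By Proposition \ref{prop:notregular}, $L$ is not regular; in particular it is not a division ring.

Let $0\neq r\in L$. By Lemma \ref{lem:injectiveaction} there is a path $\gamma$ such that $r\gamma$ acts injectively on $\Omega$. By Lemma \ref{lem:criterion}(2) there is $x\in L$ with $xr\gamma=1$. Thus $L$ is purely infinite simple, and so it is an exchange ring by \cite{Ar}. Finally, $\kappa=\dim_KR\leq\dim_KL\leq|L|\leq\kappa$.
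\end{proof}

Together with Proposition \ref{prop:small} and its right-handed version, the theorems determine exactly the dimension at which the two questions first fail.

\begin{corollary}
Let $K$ be any field. Questions 1 and 2 have affirmative answers for $K$-algebras of dimension less than $|K|^{\aleph_0}$, and negative answers for $K$-algebras of dimension $|K|^{\aleph_0}$.
\end{corollary}

\begin{remark}
Let $\mu_1,\mu_2,\dots$ be infinitely many paths, none of which is an initial segment of another, and let $x_1,x_2,\dots\in\Omega$. Since $\mu_k^*\mu_l=\delta_{kl}$, the left ideal $I=\bigoplus_kL\mu_k^*$ is free on the $\mu_k^*$. By (V1) there is $x\in\Omega$ with $\mu_k^*\cdot x=x_k$ for all $k$. In this sense every series $\sum_k\mu_k\cdot x_k$, of the kind used in \cite{AMT1,AMT2}, has a sum in the simple module $\Omega$. The sum is never unique: $I$ is not finitely generated, so it is proper, and (V2) applies.
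\end{remark}

\begin{example}
For the regular ring alone there is a more concrete choice of coefficients. Let $D$ be the ultrapower of the $n$-field $K(t)$ along a nonprincipal ultrafilter on $\mathbb N$. Then $D$ is an $n$-field, and $(D,\sigma,\tau)$ is $\aleph_1$-saturated.

Let $I$ be a left ideal of $R(D)$, and write $I\cap R_m=R_m\varepsilon_m$ with $\varepsilon_m$ idempotent. The $\varepsilon_m$ generate $I$, and $\varepsilon_k\varepsilon_m=\varepsilon_k$ for $k\leq m$. Given a homomorphism $g:I\to D$, the conditions $\varepsilon_k\cdot x=g(\varepsilon_k)$ are first-order with parameters in $D$. Those with $k\leq m$ are satisfied by $x=g(\varepsilon_m)$, so saturation gives (V1). If $I$ is proper, then $(1-\varepsilon_m)\cdot D\neq0$ for every $m$, and its elements are annihilated by $\varepsilon_k$ for $k\le m$. So saturation gives (V2) as well. Hence $R(D)$ is also a counterexample to Question 1.

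When $K=\mathbb F_p$ and $n=p$, the map $\sigma$ is the Frobenius map, and
\[R(D)=\bigcup_m\End_{D^{p^m}}(D)\]
is the ring of differential operators on the field $D$.

This shortcut does not work for $L(D)$. Comparing degrees shows that $x-\sigma(x)=t$ has no solution in $K(t)$, and so it has none in $D$. By Proposition \ref{prop:notregular}, $1-e\mapsto t$ defines a homomorphism $L(D)(1-e)\to D$, and this homomorphism does not extend to $L(D)$.
\end{example}

\section{Appendix}

Here we prove Lemma \ref{lem:CK}. Let $x=\sum_jt^j\sigma(x_j)$ be an element of the $n$-field $D$. Uniqueness of the expansion gives
\begin{equation}\label{eq:A1}
\tau_i(x\sigma(y))=\tau_i(x)y\quad(y\in D),\qquad\tau_i(t^j)=\delta_{ij}.
\end{equation}
Since $t^n=\sigma(t)$, we have
\[t^{n-1-i}x=\sum_{j\leq i}t^{n-1-i+j}\sigma(x_j)+\sum_{j>i}t^{j-i-1}\sigma(tx_j).\]
All exponents of $t$ displayed on the right lie in $\{0,\dots,n-1\}$, and $n-1$ occurs only for $j=i$. Therefore
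\begin{equation}\label{eq:A2}
\tau(t^{n-1-i}x)=\tau_i(x).
\end{equation}

(1) By \eqref{eq:A1}, $\tau(d\sigma(y))=\tau(d)y$ for $d,y\in D$. By \eqref{eq:A2},
\[\sum_it^i\sigma\big(\tau(t^{n-1-i}x)\big)=\sum_it^i\sigma(\tau_i(x))=x.\]
So the multiplication operators, together with $\sigma$ and $\tau$, satisfy (L1) and (L2). This defines the module structure. Nonzero elements of $D$ act nontrivially, so $D$ embeds in $L(D)$.

(2) By (L1) and \eqref{eq:A2},
\[e_i^*de_j=f(t^{n-1-i}dt^j)e=\tau(t^{n-1-i}dt^j)=\tau_i(dt^j).\]
For $d=1$ this equals $\delta_{ij}$ by \eqref{eq:A1}. The relation $\sum_ie_ie_i^*=1$ is (L2).

(3) Both defining relations are homogeneous of degree zero, which gives the grading. As $D$ is commutative, the ring obtained by freely adjoining $e,f$ to $D$ has an involution which fixes $D$ and interchanges $e$ and $f$. It fixes $fde$, and it sends the $i$-th summand of (L2) to the $(n-1-i)$-th. So it passes to $L(D)$.

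(4) By (2) and \eqref{eq:A1},
\[\sigma(d)e=\sum_ie_i\big(e_i^*\sigma(d)e_0\big)=\sum_ie_i\,\tau_i(\sigma(d))=e_0d=ed.\]
Applying the involution gives $f\sigma(d)=df$. Since $\sigma$ fixes $K$, the field $K$ is central in $L(D)$. \qed

\end{document}
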